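\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\bf Tame torsion-free classes and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, over a finite dimensional algebra of any representation
type, the modules in a tame functorially finite torsion-free class have
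two-term coresolutions by one fixed module. It follows that an algebra is
Igusa-Todorov whenever its $n$-th syzygies lie in such a class for some
$n$, and so is every algebra derived equivalent to it. These algebras have
finite finitistic dimension, and their singularity categories have
dimension at most one. In particular, CM-tame Gorenstein algebras of
self-injective dimension at most one are Igusa-Todorov.

\medskip\noindent MSC2020: Primary 16G60, 16E05; Secondary 16E10, 16E35, 16E65

\noindent{\it Keywords}: syzygy; tame type; torsion-free class;
Igusa-Todorov algebra; CM-tame algebra; derived equivalence
\end{abstract}

\section{Introduction}

The syzygies of an algebra are often much simpler than its modules, and
many homological questions depend on the syzygies alone. Torsionless-finite
algebras, for example, have representation dimension at most three
\cite{Ri}, although they may be wild. More generally, syzygy-finite algebras
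are Igusa-Todorov: for some $n$, all their $n$-th syzygies have two-term
resolutions by a fixed module. Wei introduced the latter class in \cite{W1},
building on \cite{IT}, and proved in \cite{W2} that both classes are closed
under derived equivalences. Igusa-Todorov algebras satisfy the finitistic
dimension conjecture \cite{W1} and the Auslander-Reiten conjecture
\cite{ZZ}. Counterexamples to both conjectures have now been given
\cite{O1,O2}, so one wants to know how far the class extends.

The natural step beyond finite type is tame type. It was long conjectured
that tame algebras have representation dimension at most three, see
\cite{Yo}. After special cases such as \cite{EHIS,AST}, this was recently
proved by Chen, Chen, Wen and Xia \cite{CCWX}. In particular, tame algebras
are Igusa-Todorov. That theorem requires the whole module category to be
tame. It does not apply to a wild algebra with tame syzygies, which is the
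analogue of a syzygy-finite algebra.

In this paper, we show that one tame torsion-free class is enough, whatever
the other modules look like. The main result, Theorem \ref{main}, is the
following.

\begin{quote}\it
Let $A$ be a finite dimensional algebra over an algebraically closed field
and let $\F$ be a tame functorially finite torsion-free class in $\md A$.
Then there is a module $M\in\F$ such that every $X\in\F$ has an exact
sequence $0\to X\to M^0\to M^1\to0$ with $M^0,M^1\in\add M$.
\end{quote}

Thus $\F$ is a relative hereditary class in the sense of \cite{W2}. If $\F$
contains the $n$-th syzygies of all modules, then $A$ is Igusa-Todorov. This
applies to algebras with a cotilting module of injective dimension at most
one whose perpendicular class is tame. It also applies to QF-3 algebras with
tame torsionless modules, and to CM-tame Gorenstein algebras of
self-injective dimension at most one. For $\F=\md A$ we recover the
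Igusa-Todorov property of tame algebras, though not the bound on the
representation dimension. No result of \cite{CCWX} is used.

The proof is an induction on the submodules of a cogenerator of $\F$, and it
needs no classification. We first enlarge a module by a universal extension,
a relative form of Bongartz's construction \cite{Bo}. We then show that,
apart from a controlled error, the homomorphisms from the enlarged module to
the cogenerator land in a fixed proper submodule. Otherwise $\F$ would
contain the five subspace problem, and the classical count of parameters
would contradict tameness. The remaining bounded modules are handled by the
familiar two-term resolution of a point on the projective line.

We do not settle the more general question whether an algebra is
Igusa-Todorov as soon as its $n$-th syzygies themselves form a tame class.
Remark \ref{open} explains where our argument needs a torsion-free class.

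Section 2 fixes notation and collects four lemmas. Section 3 introduces
saturated modules and studies their homomorphisms to the cogenerator. The
main theorem is proved in Section 4, and Section 5 applies it to
Igusa-Todorov algebras and derived equivalences.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field, $A$ is a finite
dimensional $k$-algebra and $D=\Hom_k(-,k)$. Modules are finite dimensional
left modules unless stated otherwise, and $gf$ means $f$ followed by $g$.
For a module $N$, we write $\add N$, $\Sub N$ and $\Fac N$ for the classes
of direct summands, submodules and factor modules of the modules $N^r$.

A torsion-free class is a class closed under submodules and extensions. By
\cite{AS}, the functorially finite torsion-free classes are exactly the
classes $\F=\Sub V$ such that
\begin{equation}\label{V}
\Ext^1_A(X,V)=0\quad\text{for all }X\in\Sub V.
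\end{equation}
Moreover, every extension-closed class of the form $\Sub N$ is of this kind.

Let $W$ be an $A$-$k[t]$-bimodule which is free of finite rank over $k[t]$.
We put $W_\lambda=W/(t-\lambda)W$ for $\lambda\in k$. Following Drozd
\cite{Dr}, a class $\F$ is {\it tame} if for every $d$ there are finitely
many such bimodules $W$ such that all but finitely many indecomposable
modules of dimension $d$ in $\F$ are of the form $W_\lambda$. Finite type
is included.

A short exact sequence is called {\it $N$-coexact} if it remains exact under
$\Hom_A(-,N)$. We use the same word for its monomorphism. A composite of
$N$-coexact monomorphisms is $N$-coexact.

\begin{Lem}\label{push}
Let $0\to X\to Y\to Z\to0$ be $N$-coexact.

$(1)$ Its pushout along any homomorphism $X\to X'$ is $N$-coexact, and it
splits if $X'\in\add N$.

$(2)$ If $K\subseteq X$ and $X/K\in\add N$, then $Y/K\simeq X/K\oplus Z$.
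\end{Lem}

\begin{proof}
For any $X'\to N$, the composite $X\to X'\to N$ extends to $Y$. This gives
(1). For (2), apply (1) to $X\to X/K$.
\end{proof}

An extension by a small module can change only a small direct summand.

\begin{Lem}\label{split}
For every module $M$ there is a constant $c$ with the following property.
If $0\to M^0\oplus E\to Y\to Z\to0$ is exact and $M^0\in\add M$, then
$Y\simeq M'\oplus E'$ with $M'\in\add M$ and $\dim E'\le\dim E+c\dim Z$.
\end{Lem}

\begin{proof}
Write $M^0=\bigoplus N_i^{a_i}$, where the $N_i$ are the different
indecomposable summands of $M$. The extension has a component in
$\Ext^1_A(Z,N_i)^{a_i}$. After a change of basis in $k^{a_i}$, at most
$\dim\Ext^1_A(Z,N_i)\le\dim A\cdot\dim Z\cdot\dim N_i$ of its coordinates
are nonzero. The other copies of $N_i$ split off from $Y$.
\end{proof}

Tameness is used only through the next two lemmas. The first one is the
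usual bound on the number of parameters.

\begin{Lem}\label{count}
Let $\F$ be a tame torsion-free class and let $(X_y)_{y\in\mathcal Y}$ be an
algebraic family of $n$-dimensional modules in $\F$, parametrized by a
variety $\mathcal Y$. If every isomorphism class occurs on a subset of
dimension at most $s$, then $\dim\mathcal Y\le s+n$.
\end{Lem}

\begin{proof}
A module of dimension $n$ has at most $n$ indecomposable summands. Hence
there is a family $(X'_z)_{z\in\mathcal Z}$ containing all $n$-dimensional
modules of $\F$ up to isomorphism, where $\mathcal Z$ is a finite union of
affine spaces of dimension at most $n$. The set
$\{(y,z)\mid X_y\simeq X'_z\}$ is constructible. It maps onto $\mathcal Y$,
and its fibres over $\mathcal Z$ have dimension at most $s$.
\end{proof}

The second one treats modules of bounded dimension.

\begin{Lem}\label{line}
Let $\F=\Sub V$ be tame, let $N$ be a module and let $d$ be an integer.
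There is $L\in\F$ such that every $X\in\F$ with $\dim X\le d$ has an
$N$-coexact sequence $0\to X\to L^0\to L^1\to0$ with $L^0,L^1\in\add L$.
\end{Lem}

\begin{proof}
We may assume that $X$ is indecomposable, and we may put finitely many such
$X$ into $\add L$. So it suffices to fix a bimodule $W$ with
$W_\lambda\in\F$ for infinitely many $\lambda$, and to treat $W_\lambda$ for
all but finitely many $\lambda$.

Put $W'=\Hom_{k[t]}(W,k[t])$, so that $W'_\lambda=D(W_\lambda)$. For a
finite dimensional right module $Y$, the $k[t]$-module $\Hom_A(Y,W')$ is the
kernel of a matrix over $k[t]$. Hence it is finitely generated, and it maps
onto $\Hom_A(Y,W'_\lambda)$ for almost all $\lambda$.

Let $W''$ be the sum of the images of all homomorphisms $DV\to W'$. It is a
$k[t]$-submodule. Since $W'_\lambda\in\Fac DV$ for infinitely many
$\lambda$, the module $W''$ maps onto some $W'_\lambda$. Thus $W'/W''$ is
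torsion over $k[t]$, and $W''_\lambda\simeq W'_\lambda$ for almost all
$\lambda$. We may therefore assume that $W'=W''$.

Choose a sum $U\subseteq W'$ of finitely many images of $DV$ which generates
$W'$ over $k[t]$ and contains the images of a finite set of
$k[t]$-generators of $\Hom_A(DN,W')$. Put $U_j=U+tU+\dots+t^jU\in\Fac DV$.
The graded $k[t]$-module $\bigoplus_jU_{j+1}/U_j$ is finitely generated, so
$\dim U_{j+1}-\dim U_j$ is constant for large $j$. Comparing degrees with
respect to a basis of $W'$, we see that the constant is the rank of $W'$.
Fix such a $j$. For every $\lambda$, the sequence
\[
0\to U_j\xrightarrow{\ t-\lambda\ }U_{j+1}\to W'_\lambda\to0
\]
is exact at both ends, and hence exact by dimensions. For almost all
$\lambda$, every homomorphism $DN\to W'_\lambda$ is induced by a $k$-linear
combination of the chosen generators, so it lifts to $U$. Applying $D$
gives the required sequence, with $L^0=DU_{j+1}$ and $L^1=DU_j$ in $\Sub V$.
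\end{proof}

\section{Saturated modules}

In this section and the next, we fix a module $V$ satisfying (\ref{V}) and
assume that $\F=\Sub V$ is tame.

\begin{Def}
A submodule $B\subseteq V$ is a {\it trace submodule} if every homomorphism
$B\to V$ has its image in $B$. Let $B$ be a trace submodule and let
$K\in\Sub B$.

(1) The {\it defect} of $K$ is $b_B(K)=\dim\Hom_A(K,V)-\dim\Hom_A(K,B)$.

(2) The module $K$ is {\it saturated} if every $B$-coexact sequence
$0\to K\to Y\to B'\to0$ with $B'\in\add B$ splits.

We denote by $\cS_B$ the class of saturated modules in $\Sub B$ with no
nonzero direct summand in $\add B$.
\end{Def}

The defect is additive on direct sums and vanishes on $\add B$. Direct sums
and direct summands of saturated modules are saturated. Every module can be
saturated without changing its defect.

\begin{Lem}\label{sat}
For every $K\in\Sub B$ there is a $B$-coexact sequence
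$0\to K\to K^s\to B'\to0$ such that $B'\in\add B$, the module $K^s\in\Sub B$
is saturated, and $b_B(K^s)=b_B(K)$.
\end{Lem}

\begin{proof}
Let $K\to B_K$ be a left $\add B$-approximation. It is injective; let $Q$ be
its cokernel. Let $B'\to Q$ be a right $\add B$-approximation, and let $K^s$
be the kernel of $B_K\oplus B'\to Q$. We obtain an exact sequence
$0\to K\to K^s\to B'\to0$. It is $B$-coexact because $K\to B_K$ extends to
$K^s$, and it is $V$-coexact by (\ref{V}). Hence
$b_B(K^s)=b_B(K)+b_B(B')=b_B(K)$.

Let $0\to K^s\to Y\to B''\to0$ be $B$-coexact with $B''\in\add B$. The
inclusion of $K^s$ extends to a homomorphism $g:Y\to B_K\oplus B'$. This
induces $B''\to Q$, which lifts to $B'$. Subtracting the composite
$Y\to B''\to B'$ from $g$ gives a retraction $Y\to K^s$.
\end{proof}

From now on, let $B$ be a nonzero trace submodule and let $C$ be an
indecomposable direct summand of $B$. We consider the contravariant functor
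\[
\Theta(X)=DX\oplus\Ext^1_A(X,B)
\]
and write $f^*=\Theta(f)$. If $f^*$ is injective for some $f:X\to Y$, then
$f$ is surjective and $0\to\Ker f\to X\to Y\to0$ is $B$-coexact.

The following result is the key to the paper.

\begin{Pro}\label{key}
There are a nonzero element $\eta\in\Theta(C)$ and a constant $c$ such that,
for every indecomposable $K\in\cS_B$, the subspace $\{v\mid v^*\eta=0\}$ has
codimension at most $c$ in $\Hom_A(K,C)$.
\end{Pro}

\begin{proof}
{\it Step 1: a minimal kernel.} Let $\mathcal N$ be the set of subspaces
$\Ker v^*$ of $\Theta(C)$, where $K\in\cS_B$ and $v\in\Hom_A(K,C)$. It
contains $\Theta(C)$. It is closed under finite intersections, since two
homomorphisms to $C$ combine into one from the direct sum. If
$0\notin\mathcal N$, we take $\eta\ne0$ in the smallest member of
$\mathcal N$ and $c=0$.

So assume that $v^*$ is injective for some $v$. Then
$\Ker(\gamma v)^*=\Ker\gamma^*$ for all $\gamma\in\End_A(C)$. Hence
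\[
H_0=\bigcap_{\gamma\in\rad\End_A(C)}\Ker\gamma^*
\]
belongs to $\mathcal N$. It is nonzero because the radical is nilpotent.
Let $H$ be a minimal nonzero member of $\mathcal N$ contained in $H_0$, say
$H=\Ker v_0^*$ with $v_0:K_0\to C$ and $K_0\in\cS_B$. Define a contravariant
functor $U$ by
\[
U(X)=\Hom_A(X,C)/\{v\mid v^*H=0\}.
\]
The class of $v_0$ is zero in $U(K_0)$, and $\rad\End_A(C)$ annihilates
$U(X)$ because $H\subseteq H_0$. By the minimality of $H$, if $K\in\cS_B$
and $v:K\to C$ has nonzero class in $U(K)$, then $v^*$ is injective on $H$.

Put $h=\dim H$. We will show that $\dim U(K)<5h$ for every indecomposable
$K\in\cS_B$ which is not a summand of $K_0$. The proposition then holds for
any nonzero $\eta\in H$. Suppose, to the contrary, that $\dim U(K)\ge5h$ for
such a module $K$.

\medskip\noindent{\it Step 2: five independent homomorphisms.} We claim that
there are $v_1,\dots,v_5:K\to C$ such that the map
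\begin{equation}\label{five}
H^5\to\Theta(K),\qquad(\eta_1,\dots,\eta_5)\mapsto\textstyle\sum v_i^*\eta_i
\end{equation}
is injective. Suppose that $j\le4$ of them have been chosen, and put
$Z=v_1^*H+\dots+v_j^*H$. For $0\ne\eta\in H$, the linear map
$U(K)\to\Theta(K)$, $\bar v\mapsto v^*\eta$, is injective by Step 1.
Therefore the closed set
\[
\{([\eta],\bar v)\in\mathbb P(H)\times U(K)\mid v^*\eta\in Z\}
\]
has dimension at most $h-1+4h$, and its projection misses some element
$\bar v_{j+1}$ of $U(K)$. Then $v_{j+1}^*$ is injective on $H$ and
$v_{j+1}^*H\cap Z=0$. This proves the claim.

The classes $\bar v_i$ are linearly independent. Since $\End_A(K)$ is local,
$U(K)$ has a complete flag $0=U_0\subset U_1\subset\cdots$ such that
$\rad\End_A(K)$ maps each $U_j$ into $U_{j-1}$. A linear change of the $v_i$
preserves the injectivity of (\ref{five}). So we may assume that
$\bar v_i\in U_{j_i}\setminus U_{j_i-1}$ with $j_1<\dots<j_5$.

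\medskip\noindent{\it Step 3: a family of submodules.} Fix $m\ge1$, put
$E=k^{2m}$, and let
\[
\widetilde K=(E\otimes K)\oplus K_0^{5m}\in\cS_B.
\]
Let $R=(R_1,\dots,R_5)$ be a tuple of $m$-dimensional subspaces of $DE$, and
choose a basis $\rho_{i1},\dots,\rho_{im}$ of each $R_i$. Index the $5m$
copies of $K_0$ and of $C$ by the pairs $(i,l)$. Define
\[
F_R:\widetilde K\to C^{5m}
\]
by letting its $(i,l)$-component be $\rho_{il}\otimes v_i$ on $E\otimes K$,
be $v_0$ on the $(i,l)$-th copy of $K_0$, and be zero on the other copies.

The map $F_R^*$ is injective. Indeed, let $(\theta_{il})$ be in its kernel.
Restricting to the copies of $K_0$ shows that all $\theta_{il}$ lie in $H$.
Restricting to $E\otimes K$ gives $\sum\rho_{il}\otimes v_i^*\theta_{il}=0$.
By (\ref{five}) and the independence of $\rho_{i1},\dots,\rho_{im}$, all
$\theta_{il}$ vanish. Hence we have a $B$-coexact sequence
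\begin{equation}\label{KR}
0\to K_R\to\widetilde K\xrightarrow{F_R}C^{5m}\to0,
\end{equation}
and $K_R\in\F$. On a nonempty open subset $\mathcal Y$ of
$\mathrm{Gr}(m,2m)^5$, the bases of the $R_i$ and of $K_R$ can be chosen
algebraically. We obtain an algebraic family in $\F$ with
$\dim\mathcal Y=5m^2$.

\medskip\noindent{\it Step 4: the isomorphism classes.} Suppose that
$\varphi:K_R\to K_{R'}$ is an isomorphism. Since (\ref{KR}) is $B$-coexact
and $\widetilde K$ is saturated, Lemma \ref{push} (1) shows that every
homomorphism $K_R\to\widetilde K$ extends to $\widetilde K$. Thus $\varphi$
and $\varphi^{-1}$ extend to endomorphisms $\psi$ and $\psi'$ of
$\widetilde K$. The endomorphism $1-\psi'\psi$ factors through $C^{5m}$. It
lies in the radical, because $C$ is not a summand of $\widetilde K$. Hence
$\psi$ is an automorphism, and $F_{R'}\psi=\alpha F_R$ for some
$\alpha\in\End_A(C^{5m})$.

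The component $\psi_0:E\otimes K\to E\otimes K$ of $\psi$ is an
automorphism, as $K$ is not a summand of $K_0$. Let $g\in\mathrm{GL}(E)$ be
its image modulo the radical. In $U(E\otimes K)=DE\otimes U(K)$, put
$\widehat R=\bigoplus_iR_i\otimes\bar v_i$. Restrict the equality
$F_{R'}\psi=\alpha F_R$ to $E\otimes K$ and take classes in $U(E\otimes K)$.
The terms involving $v_0$ or $\rad\End_A(C)$ vanish, so
\[
U(\psi_0)(\widehat{R'})\subseteq\widehat R.
\]
The map $U(\psi_0)$ preserves the filtration by the spaces $DE\otimes U_j$,
and it acts on each factor $DE\otimes(U_j/U_{j-1})\simeq DE$ as the
transpose of $g$. The image of $\widehat R\cap(DE\otimes U_{j_i})$ in the
$j_i$-th factor is $R_i$. So the transpose of $g$ maps $R_i'$ onto $R_i$ for
every $i$.

Thus each isomorphism class in our family lies in one $\mathrm{GL}(E)$-orbit,
which has dimension at most $4m^2$. Lemma \ref{count} now gives
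\[
5m^2\le4m^2+2m\dim K+5m\dim K_0.
\]
This is false for large $m$.
\end{proof}

Condition (\ref{V}) allows us to replace $\eta$ by a linear form, at the
cost of the defect.

\begin{Lem}\label{form}
There are a nonzero $\lambda\in DC$ and a constant $c$ such that, for every
indecomposable $K\in\cS_B$, the subspace $\{\lambda v\mid v\in\Hom_A(K,C)\}$
of $DK$ has dimension at most $c+b_B(K)$.
\end{Lem}

\begin{proof}
Let $\eta=(\eta_1,\eta_2)$ and $c$ be as in Proposition \ref{key}. If
$\eta_1\ne0$, take $\lambda=\eta_1$. Otherwise
$0\ne\eta_2\in\Ext^1_A(C,B)$. Since $\Ext^1_A(C,V)=0$, the class $\eta_2$
comes from a nonzero homomorphism $\phi:C\to V/B$ through the sequence
$0\to B\to V\to V/B\to0$. If $v^*\eta_2=0$, then $\phi v$ lies in the image
of $\Hom_A(K,V)\to\Hom_A(K,V/B)$, and this image has dimension $b_B(K)$. So
the homomorphisms $\phi v$, for all $v:K\to C$, span a space of dimension at
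most $c+b_B(K)$. Take $\lambda=\mu\phi$ for some $\mu\in D(V/B)$ with
$\mu\phi\ne0$.
\end{proof}

For a submodule $N\subseteq B$ and $K\in\Sub B$, we put
\[
K_N=\{x\in K\mid v(x)\in N\text{ for all }v\in\Hom_A(K,B)\}.
\]
This is a submodule of $K$, and it lies in $\Sub N$. We can now pass to a
smaller trace submodule.

\begin{Pro}\label{smaller}
There are a trace submodule $B_1\subsetneq B$ and a constant $c$ such that
$\dim K/K_{B_1}\le c\,(1+b_B(K))$ for every indecomposable $K\in\cS_B$.
\end{Pro}

\begin{proof}
Call a submodule $N\subseteq B$ {\it absorbing} if there is a constant $c$
such that $\dim K/K_N\le c\,(1+b_B(K))$ for every indecomposable
$K\in\cS_B$. Write $B=C\oplus B''$, take $\lambda$ as in Lemma \ref{form},
and put $N=\{x\in C\mid\lambda(Ax)=0\}\oplus B''$. Then $N\ne B$, and $K_N$
is defined by the equations $\lambda v(ax)=0$ for $v:K\to C$ and $a\in A$.
By Lemma \ref{form}, $N$ is absorbing. An intersection of two absorbing
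submodules is absorbing. So there is a smallest absorbing submodule $B_1$,
and $B_1\ne B$.

Let $f:B_1\to V$ be a homomorphism. We show that $f^{-1}(B_1)$ is absorbing;
then $f(B_1)\subseteq B_1$ by minimality, as required. Let $K\in\cS_B$ be
indecomposable and put $K_1=K_{B_1}$. The restrictions of the homomorphisms
$K\to B$ form a subspace of $\Hom_A(K_1,V)$ of codimension at most
\begin{equation}\label{s}
s=b_B(K)+\dim\Ext^1_A(K/K_1,V).
\end{equation}
This number is bounded by a constant multiple of $1+b_B(K)$.

Consider the linear map $\Hom_A(K,B)\to\Hom_A(K_1,V)$ sending $v$ to
$fv|_{K_1}$. For $v$ in a subspace of codimension at most $s$, the map
$fv|_{K_1}$ is the restriction of a homomorphism $K\to B$, so that
$fv(K_1)\subseteq B_1$. Let $w_1,\dots,w_s$ span a complement of this
subspace. Then $K_{f^{-1}(B_1)}$ contains all $x\in K_1$ such that
$fw_i(x)\in B_1$ for every $i$. Hence it has codimension at most $s\dim V$
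in $K_1$.
\end{proof}

\section{Tame torsion-free classes}

The induction runs over the trace submodules of $V$. It carries an error
term, which is bounded by the defect and disappears for $B=V$.

\begin{Pro}\label{ind}
For every trace submodule $B$ of $V$, there are a module $M\in\F$ and a
constant $c$ such that every $K\in\Sub B$ has a $B$-coexact sequence
\[
0\to K\to M^0\oplus E\to M^1\to0
\]
with $M^0,M^1\in\add M$ and $\dim E\le c\,b_B(K)$.
\end{Pro}

\begin{proof}
We use induction on $\dim B$. The case $B=0$ is trivial. Let $B\ne0$, let
$B_1$ be as in Proposition \ref{smaller}, and let $M'\in\F$ be the module
given by the induction hypothesis for $B_1$.

We first treat an indecomposable module $K\in\cS_B$. Put $K_1=K_{B_1}$ and
$b=b_B(K)$. The restrictions to $K_1$ of the homomorphisms $K\to B$ belong
to $\Hom_A(K_1,B_1)$. So $b_{B_1}(K_1)$ is at most the number $s$ in
(\ref{s}). Hence there is a $B_1$-coexact sequence
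\[
0\to K_1\to M_1^0\oplus E_1\to M^1\to0
\]
with $M_1^0,M^1\in\add M'$, where $\dim E_1$ is bounded by a constant
multiple of $1+b$. Its pushout along $K_1\subseteq K$ gives exact sequences
\[
0\to K\to Y\to M^1\to0,\qquad
0\to M_1^0\oplus E_1\to Y\to K/K_1\to0.
\]
The first one is $B$-coexact. Indeed, a homomorphism $K\to B$ maps $K_1$
into $B_1$, so its restriction extends to $M_1^0\oplus E_1$, and the two
maps together define a map on the pushout. The first sequence also shows
that $Y\in\F$. By the second sequence, Lemma \ref{split} and Proposition
\ref{smaller}, we have $Y\simeq M^0\oplus E$ with $M^0\in\add M'$ and
\[
\dim E\le d\,(1+b),
\]
where $d$ does not depend on $K$.

If $b\ge1$, then $\dim E\le2db$ and the sequence has the required form. If
$b=0$, then $E\in\F$ has dimension at most $d$. Let $L\in\F$ be the module
given by Lemma \ref{line} for $d$ and $N=M'\oplus B$, and let
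$0\to E\to L^0\to L^1\to0$ be the corresponding sequence. The composite
$K\to M^0\oplus E\to M^0\oplus L^0$ is a $B$-coexact monomorphism. By Lemma
\ref{push} (2), its cokernel is $M^1\oplus L^1$. So in this case there is no
error term.

Put $M=M'\oplus L\oplus B$ and $c=2d$. The assertion now holds for the
indecomposable modules in $\cS_B$, and it is trivial for modules in
$\add B$. Since the defect is additive, it holds for all saturated modules.

Finally, let $K\in\Sub B$ be arbitrary and take $0\to K\to K^s\to B'\to0$ as
in Lemma \ref{sat}. We have a $B$-coexact sequence
$0\to K^s\to M^0\oplus E\to M^1\to0$ with
$\dim E\le c\,b_B(K^s)=c\,b_B(K)$. The composite $K\to M^0\oplus E$ is
$B$-coexact, and its cokernel is $B'\oplus M^1\in\add M$ by Lemma
\ref{push} (2).
\end{proof}

Now we obtain the main result.

\begin{Th}\label{main}
Let $\F$ be a tame functorially finite torsion-free class in $\md A$. Then
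there is a module $M\in\F$ such that every $X\in\F$ has an exact sequence
$0\to X\to M^0\to M^1\to0$ with $M^0,M^1\in\add M$.
\end{Th}

\begin{proof}
Write $\F=\Sub V$ with $V$ as in (\ref{V}). The module $V$ is a trace
submodule of itself, and $b_V(X)=0$ for all $X\in\F$. Apply Proposition
\ref{ind}.
\end{proof}

The duality $D$ preserves tameness, so there is a version for torsion
classes.

\begin{Cor}\label{dual}
Let $\mathcal T$ be a tame functorially finite torsion class in $\md A$.
Then there is a module $M\in\mathcal T$ such that every $X\in\mathcal T$ has
an exact sequence $0\to M_1\to M_0\to X\to0$ with $M_0,M_1\in\add M$.
\end{Cor}

Tameness cannot be omitted. The stable module category of the exterior
algebra on three generators has dimension two \cite{Ro}, so the conclusion
of Theorem \ref{main} fails for its module category.

\section{Igusa-Todorov algebras}

An algebra $A$ is {\it $n$-Igusa-Todorov} if there is a module $N$ such that
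every $X\in\md A$ has an exact sequence $0\to N_1\to N_0\to\Omega^nX\to0$
with $N_0,N_1\in\add N$. It is {\it Igusa-Todorov} if this holds for some
$n$. We write $\mathcal D_{\rm sg}(A)$ for the quotient of the bounded
derived category by the perfect complexes. The dimension of a triangulated
category is taken in the sense of Rouquier \cite{Ro}.

Theorem \ref{main} gives a criterion which puts no condition on the modules
outside one torsion-free class.

\begin{Th}\label{ITth}
Assume that, for some $n\ge0$, a tame functorially finite torsion-free class
contains $\Omega^nX$ for all $X\in\md A$. Then $A$ is $n$-Igusa-Todorov and
$\dim\mathcal D_{\rm sg}(A)\le1$.
\end{Th}

\begin{proof}
Let $M$ be as in Theorem \ref{main}. For $K=\Omega^nX$, take an exact
sequence $0\to K\to M^0\to M^1\to0$ with $M^i\in\add M$. Pulling back along
projective covers $P^1\to M^1$ and then $P^0\to M^0$, we obtain exact
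sequences
\[
0\to\Omega M^1\to K\oplus P^1\to M^0\to0,\qquad
0\to\Omega M^0\to\Omega M^1\oplus P^0\to K\oplus P^1\to0.
\]
Splitting off $P^1$ from the second one gives $0\to\Omega M^0\to N_0\to K\to0$
with $N_0\in\add(\Omega M\oplus A)$. So $A$ is $n$-Igusa-Todorov.

Every object of $\mathcal D_{\rm sg}(A)$ is a shift of a module, and hence a
shift of some $\Omega^nX$. It is therefore a shift of the cone of a morphism
in $\add M$.
\end{proof}

The hypothesis of Theorem \ref{ITth} holds for the following algebras.

\begin{itemize}
\item Tame algebras, with $V=DA$ and $n=0$. Here the conclusion also follows
from \cite{CCWX}.
\item Algebras with a cotilting module $V$ of injective dimension at most
one such that $\{X\mid\Ext^1_A(X,V)=0\}$ is tame. This class is $\Sub V$ and
contains $A$, so we can take $n=1$.
\item Algebras whose torsionless modules are closed under extensions and
form a tame class, with $\F=\Sub A$ and $n=1$. The first condition holds for
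QF-3 algebras, where $\Sub A=\Sub I$ for the injective envelope $I$ of $A$.
\item Algebras with a set $\Sigma$ of simple modules such that the modules
with socle in $\add\Sigma$ form a tame class containing all $n$-th syzygies.
Here $V$ is the sum of the injective envelopes of the modules in $\Sigma$.
\end{itemize}

A Gorenstein algebra is called {\it CM-tame} if its Gorenstein projective
modules form a tame class. CM-finite Gorenstein algebras are syzygy-finite,
and hence Igusa-Todorov. In self-injective dimension at most one, the
conclusion extends to tame type.

\begin{Cor}\label{CM}
Let $A$ be a CM-tame Gorenstein algebra of self-injective dimension at most
one. Then $A$ is $0$-Igusa-Todorov, and the stable category of Gorenstein
projective modules has dimension at most one.
\end{Cor}

\begin{proof}
The Gorenstein projective modules form the class $\Sub A$, and $V=A$
satisfies (\ref{V}). Their stable category is $\mathcal D_{\rm sg}(A)$ by
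Buchweitz's theorem \cite{Bu}, so the second assertion follows from Theorem
\ref{ITth}. Let $X=P/K$ with $P$ projective, and take
$0\to K\to M^0\to M^1\to0$ as in Theorem \ref{main}. This sequence is
$A$-coexact, so its pushout along $K\to P$ splits. We obtain an exact
sequence $0\to M^0\to P\oplus M^1\to X\to0$.
\end{proof}

Such algebras can be wild. For instance, the algebra of triangular $2\times2$
matrices over $k[x]/(x^6)$ is wild \cite{Sk}. It is Gorenstein of
self-injective dimension one, and its Gorenstein projective modules are the
monomorphisms of $k[x]/(x^6)$-modules \cite{LZ}, which form a tame class
\cite{RS}.

Finally, the conclusions pass to derived equivalent algebras.

\begin{Th}\label{der}
Let $R$ be derived equivalent to an algebra satisfying the hypothesis of
Theorem \ref{ITth}. Then $R$ is Igusa-Todorov and
$\dim\mathcal D_{\rm sg}(R)\le1$. In particular, $R$ has finite finitistic
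dimension, and every $R$-module $X$ with $\Ext^i_R(X,X\oplus R)=0$ for all
$i>0$ is projective.
\end{Th}

\begin{proof}
Derived equivalences preserve Igusa-Todorov algebras
\cite[Theorem 5.4]{W2} and induce equivalences of singularity categories. So
the first assertion follows from Theorem \ref{ITth}. Every Igusa-Todorov
algebra has finite finitistic dimension \cite[Theorem 2.3]{W1} and has the
stated property of modules \cite[Theorem I]{ZZ}.
\end{proof}

Thus, for a counterexample to the finitistic dimension conjecture or to the
Auslander-Reiten conjecture, no functorially finite torsion-free class
containing the $n$-th syzygies is tame, for any $n$. The same is true for
every algebra derived equivalent to such a counterexample.

\begin{Rem}\label{open}
Lemma \ref{sat} and Proposition \ref{key} have analogues for an arbitrary
tame class $\Sub B$. Condition (\ref{V}) is needed in Lemma \ref{form}, to
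turn an element of $\Ext^1_A(C,B)$ into a linear form on $C$, and it is used
to control the defect. Without it, we do not know how to pass to a smaller
cogenerator. For this reason, we leave open whether $A$ is Igusa-Todorov
when $\Sub A$ is tame but not closed under extensions, and whether Corollary
\ref{CM} has an analogue in higher self-injective dimension.
\end{Rem}

{\small
\begin{thebibliography}{99}
\bibitem{AST} I. Assem, A. Skowro\'nski and S. Trepode, The representation
dimension of a selfinjective algebra of Euclidean type, arXiv:1510.06443.
\bibitem{AS} M. Auslander and S. O. Smal\o, Almost split sequences in
subcategories, J. Algebra 69 (1981), 426--454.
\bibitem{Bo} K. Bongartz, Tilted algebras, in: Representations of Algebras,
Lecture Notes in Math. 903, Springer, 1981, 26--38.
\bibitem{Bu} R.-O. Buchweitz, Maximal Cohen-Macaulay Modules and Tate
Cohomology, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
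\bibitem{CCWX} L. Chen, Z. Chen, Y. Wen and W. Xia, Auslander-Reiten
translation and the representation dimension of tame algebras,
arXiv:2611.41684.
\bibitem{Dr} Yu. A. Drozd, Tame and wild matrix problems, in: Representation
Theory II, Lecture Notes in Math. 832, Springer, 1980, 242--258.
\bibitem{EHIS} K. Erdmann, T. Holm, O. Iyama and J. Schr\"oer, Radical
embeddings and representation dimension, Adv. Math. 185 (2004), 159--177.
\bibitem{IT} K. Igusa and G. Todorov, On the finitistic global dimension
conjecture for Artin algebras, Fields Inst. Commun. 45 (2005), 201--204.
\bibitem{LZ} Z.-W. Li and P. Zhang, A construction of Gorenstein-projective
modules, J. Algebra 323 (2010), 1802--1812.
\bibitem{O1} OpenAI, An algebra of infinite little finitistic dimension,
preprint, 2026, github.com/openai/math.
\bibitem{O2} OpenAI, An explicit counterexample to the Auslander-Reiten
conjecture, preprint, 2026, github.com/openai/math.
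\bibitem{Ri} C. M. Ringel, On the representation dimension of artin
algebras, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012), 33--70.
\bibitem{RS} C. M. Ringel and M. Schmidmeier, Invariant subspaces of
nilpotent linear operators, I, J. Reine Angew. Math. 614 (2008), 1--52.
\bibitem{Ro} R. Rouquier, Representation dimension of exterior algebras,
Invent. Math. 165 (2006), 357--367.
\bibitem{Sk} A. Skowro\'nski, Tame triangular matrix algebras over Nakayama
algebras, J. London Math. Soc. (2) 34 (1986), 245--264.
\bibitem{W1} J. Wei, Finitistic dimension and Igusa-Todorov algebras, Adv.
Math. 222 (2009), 2215--2226.
\bibitem{W2} J. Wei, Derived categories and syzygies, arXiv preprint,
September 2011.
\bibitem{Yo} M. Yoshiwaki, On selfinjective algebras of stable dimension
zero, arXiv:1004.1723.
\bibitem{ZZ} X. Zhang and P. Zhou, The Auslander-Reiten conjecture for
Igusa-Todorov algebras, arXiv:2609.14453.
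\end{thebibliography}}

\end{document}
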